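\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.4cm,right=2.4cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Hs}{\mathbf{H}_\sigma}
\newcommand{\Vs}{\mathbf{V}_\sigma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\dt}{\partial_t}
\newcommand{\nm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A phase-field system for thrombus and blood flow]
{A phase-field system for thrombus and blood flow:\\
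a short proof of local well-posedness in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a phase-field model of a viscoelastic thrombus in a blood flow, with a
singular potential of Flory--Huggins type. Grasselli and Poiatti proved that in
two dimensions it has a unique local strong solution, strictly separated from the
pure phases, when the viscosities of the two phases are close. We give a short
proof of their theorem. It consists of one fixed point argument for the original
system, in which the linear parabolic problems are solved by eigenfunction
expansions. The proof needs no restriction on the viscosities, and it also yields
the endpoint regularity of the velocity.
\end{abstract}

\maketitle

\section{Introduction}

A blood clot attached to a vessel wall is deformed by the surrounding flow, and
fragments of it may be carried away and obstruct other vessels. To simulate this
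process, Zheng et al.\ \cite{Z} treat the clot as a permeable viscoelastic
material, joined to the blood by a diffuse interface. The unknowns are the
velocity $\bu$, the pressure $\pi$, an order parameter $\phi$ (equal to $1$ in
the blood and to $-1$ in the thrombus), the chemical potential $\mu$ and the
deformation gradient. In the plane the last one can be encoded in the gradient of
a transported field $\psi$ with values in $\R^2$ (see \cite{LLZ}). In the
formulation of Grasselli and Poiatti \cite{GP}, the equations in
$\Omega\times(0,T)$ are
\begin{equation}\label{syst}
\begin{cases}
\dt\bu+(\bu\cdot\nabla)\bu+\nabla\pi-\dv(\nu(\phi)D\bu)
+\dv\big(\lambda(\phi)\nabla\psi^T\nabla\psi+\nabla\phi\otimes\nabla\phi\big)
+b(\phi)\bu=\mathbf 0,\\
\dv\bu=0,\\
\dt\psi+\bu\cdot\nabla\psi=\mathbf 0,\\
\dt\phi+\bu\cdot\nabla\phi=\Delta\mu,\\
\mu=-\Delta\phi+\Psi'(\phi)+\frac12\lambda'(\phi)|\nabla\psi|^2,
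\end{cases}
\end{equation}
with the conditions
\begin{equation}\label{ibc}
\bu=\mathbf 0,\quad \dn\phi=\dn\mu=0\quad\text{on }\partial\Omega\times(0,T),
\qquad (\bu,\phi,\psi)(0)=(\bu_0,\phi_0,\psi_0)\quad\text{in }\Omega .
\end{equation}
Here $D\bu$ is the symmetric gradient, $\nu$ is the viscosity, $\lambda$ is the
elastic coefficient, and $b(s)=\nu(s)(1-s)/(2k(s))$ is the friction due to the
permeability $k$. The main example of $\Psi$ is the Flory--Huggins potential
\[
\Psi(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)-\frac{\theta_0}2s^2,
\qquad 0<\theta<\theta_0 .
\]

Without elasticity and friction, \eqref{syst} reduces to model H, for which we
refer to \cite{Abels,GMT}. For the thrombus model with a polynomial potential,
Kim, Tawri and Temam \cite{KTT} obtained local strong solutions in two and three
dimensions from more regular data. A time discretization is studied in
\cite{JKTT}. The singular potential was treated in \cite[Theorem 3.1]{GP}, under
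the assumption that the viscosities $\nu_1,\nu_2$ of the pure phases are close. We
know of no other proof of that theorem. The argument in \cite{GP} regularizes the
system in the manner of the Leray-$\alpha$ model, and solves the regularized
system by a fixed point argument built on two Galerkin schemes. It then derives
five coupled higher-order estimates and removes the regularization.

Here we solve \eqref{syst}--\eqref{ibc} directly, using three observations.
\begin{enumerate}
\item The assumptions force $\phi_0$ to stay away from $\pm1$, as noted in
\cite[Remark 2.1]{GP}. For a short time $\Psi'(\phi)$ is therefore a regular term
of lower order, and the Cahn--Hilliard equation can be linearized.
\item The elastic force is only in $L^p$ in space, but its time derivative is in
$H^{-1}$. If the viscosity does not depend on time, then $\dt\bu$ is the sum of an
explicit semigroup term and a term of finite energy. All the regularity of $\bu$
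follows from this decomposition and the stationary Stokes estimate.
\item Replacing $\nu(\phi)$ by $\nu(\phi_0)$ produces an error of size $t^{3/8}$,
while $t^{1/4}\nabla\dt\bu$ is square integrable. The error is thus a perturbation
of size $T^{1/8}$, whatever the viscosities are.
\end{enumerate}

Most of the ingredients are known. Linearization at the initial phase field is
used, for example, by Abels and Weber \cite{AW}. Schauder's theorem on a ball with
a weaker topology is the method of Guillop\'e and Saut \cite{GS} for viscoelastic
fluids. Time weights are a classical substitute for compatibility conditions (see
\cite{HR}). From \cite{GP} we keep the idea of recovering the $W^{2,p}$ norm of
$\bu$ from a bound on $\dt\bu$, as well as the uniqueness argument. What we add is
the combination of (1)--(3) in norms for which the estimates close in one step. No
result of \cite{GP} is used in the proofs.

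Section \ref{sec:not} fixes the notation and the hypotheses, and Section
\ref{sec:main} states the theorem. The tools are collected in Section
\ref{sec:tools}, and the theorem is proved in Section \ref{sec:proof}. The three
linear evolution problems are solved in Section \ref{sec:lin}.

\section{Notation and basic assumptions}\label{sec:not}

\subsection{Notation and function spaces}
Throughout, $\Omega\subset\R^2$ is a smooth bounded domain. We use the same symbols
for spaces of scalar, vector and matrix fields, and we abbreviate $L^q(0,T;E)$ to
$L^q(E)$, and similarly for Sobolev spaces in time. We put $H=L^2(\Omega)$, with
product $(\cdot,\cdot)$ and norm $\nm\cdot$, and $V=H^1(\Omega)$. The closures of
the solenoidal test fields in $H$ and $V$ are $\Hs$ and $\Vs$. On $\Vs$ one has
$2\nm{D\bu}^2=\nm{\nabla\bu}^2$. A field $\ff\in H$ is identified with the
functional $(\ff,\cdot)$ on $\Vs$.

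Let $\bA$ be the Stokes operator and let $N=-\Delta$ with the Neumann condition.
We set
\[
\Vs^s=D(\bA^{s/2}),\qquad V^s=D((I+N)^{s/2}),
\]
with the dual spaces for $s<0$. Thus $\Vs^1=\Vs$, $\Vs^2=H^2\cap\Vs$, $V^1=V$, and
$V^j=\{w\in H^j:\dn w=0\}$ for $j=2,3$. We shall use the Sobolev embeddings, the
fact that $W^{1,p}$ is an algebra for $p>2$, the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\nm w_{L^4}\le C\nm w^{1/2}\nm w_V^{1/2},\qquad
\nm w_{W^{1,4}}\le C\nm w_V^{3/4}\nm w_{H^3}^{1/4},
\end{equation}
and the following classical facts.
\begin{enumerate}
\item[(F1)] An element of $H^{-1}$ that vanishes on $\Vs$ is the gradient of a
mean-free $\pi\in H$, and $\nm\pi\le C\nm{\nabla\pi}_{H^{-1}}$
\cite[Ch.~I]{Temam}. If $\bu\in\Vs$, $\pi\in H$ and $-\Delta\bu+\nabla\pi=\ff\in L^q$
with $2\le q<\infty$, then
$\nm\bu_{W^{2,q}}+\nm{\nabla\pi}_{L^q}\le C\nm\ff_{L^q}$
\cite[Theorem IV.6.1]{Galdi}.
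\item[(F2)] If $B$ is positive, self-adjoint and boundedly invertible on a Hilbert
space $\cH$, then $D(B^\vartheta)=[\cH,D(B)]_\vartheta$ for $0<\vartheta<1$
\cite[Ch.~1]{LM}. In particular $\Vs^s\subset H^s$ for $0\le s\le2$, so that
$\Vs^{1/2}\subset L^4$ and $\Vs^{3/2}\subset W^{1,4}$.
\item[(F3)] For every $c>0$, $\int_\Omega e^{c|w|}\,dx$ is bounded on bounded
subsets of $V$ \cite{Tr}.
\item[(F4)] If $E_1\subset E\subset E_0$ are Banach spaces and the first embedding
is compact, then bounded subsets of $L^\infty(E_1)\cap H^1(E_0)$ are relatively
compact in $C([0,T];E)$ \cite[Corollary 4]{Simon}.
\end{enumerate}

\subsection{Main assumptions}
We fix $p\in(2,4]$ and assume the following.
\begin{enumerate}
\item[(H1)] $\Psi(s)=F(s)-\frac{\alpha_0}2s^2$, where $F\in C^2(-1,1)$ is convex,
$F'(s)\to\pm\infty$ as $s\to\pm1$, and $F''\le c_0e^{c_0|F'|}$ for some $c_0>0$.
\item[(H2)] $\lambda,\nu\in C^2([-1,1])$, with $\nu\ge\nu_*>0$, and $k$ is positive
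and Lipschitz on $[-1,1]$. Hence $b$ is Lipschitz on $[-1,1]$.
\item[(H3)] $\bu_0\in\Vs^{3/2}$, $\psi_0\in W^{2,p}$, $\phi_0\in V^2$,
$|\phi_0|<1$ almost everywhere, and $\mu_0:=-\Delta\phi_0+\Psi'(\phi_0)\in V$.
\end{enumerate}
We let $R$ be an upper bound for
$\nm{\bu_0}_{\Vs^{3/2}}+\nm{\psi_0}_{W^{2,p}}+\nm{\phi_0}_V+\nm{\mu_0}_V$.

\begin{remark}
These hypotheses follow from those of \cite{GP}. There $\lambda$ is also taken
positive, bounded and convex, with derivative between two positive constants. Such
conditions cannot all hold on $\R$ and have to be read on $[-1,1]$, the only range
that matters. We need none of them.
\end{remark}

\section{Main result}\label{sec:main}

A \emph{strong solution} on $[0,T]$ is a triple $(\bu,\phi,\psi)$ that satisfies
\eqref{syst}--\eqref{ibc} almost everywhere, for some $\pi$, with $|\phi|<1$
almost everywhere and
\begin{equation}\label{class}
\begin{gathered}
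\bu\in L^\infty(\Vs)\cap H^1(\Hs)\cap L^2(H^2)\cap L^1(W^{2,p}),\\
\phi,\psi\in L^\infty(W^{2,p})\cap H^1(V),\qquad \mu\in L^\infty(V)\cap L^2(H^2).
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. There are $T,\delta>0$, depending only on $\Omega$, $p$,
the coefficients and $R$, such that \eqref{syst}--\eqref{ibc} has a strong solution
on $[0,T]$ with
\begin{equation}\label{reg}
\begin{cases}
\bu\in L^\infty(\Vs^{3/2})\cap L^2(W^{2,p})\cap H^1(\Vs^{1/2})\cap
W^{1,\infty}(\Vs^{-1/2}),\\
\phi\in L^\infty(H^3)\cap H^1(V),\\
\psi\in L^\infty(W^{2,p})\cap W^{1,\infty}(W^{1,p}),\\
\mu\in L^\infty(V)\cap L^2(H^3),\\
|\phi|\le1-\delta\quad\text{in }\overline\Omega\times[0,T].
\end{cases}
\end{equation}
Moreover, any two strong solutions on a common interval $[0,T']$ satisfy
\begin{equation}\label{stab}
\sup_{[0,T']}\mathcal E\le C\,\mathcal E(0),\qquad
\mathcal E:=\nm{\bu_1-\bu_2}^2+\nm{\phi_1-\phi_2}^2+\nm{\psi_1-\psi_2}_V^2,
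\end{equation}
where $C$ depends on the solutions only through $T'$ and their norms in
\eqref{class}. In particular, the strong solution is unique.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 3.1]{GP}. In that statement
$p=4/(1+2\varepsilon)$ with $0<\varepsilon<1/6$, the datum $\bu_0$ lies in
$\Vs^s$ for some $s>3/2$, and $\nu$ is affine. The regularity asserted there is
\begin{gather*}
\bu\in L^\infty(\Vs)\cap H^1(\Vs^{1/2-\varepsilon})\cap
W^{1,\infty}(\Vs^{-1/2-\varepsilon})\cap L^{q/(q-1)}(W^{2,q}),\qquad
\phi\in L^\infty(W^{2,q})\cap H^1(V),\\
\psi\in L^\infty(W^{2,q})\cap W^{1,\infty}(V),\qquad
\mu\in L^\infty(V)\cap L^2(H^3),
\end{gather*}
for all $q\in[2,p]$, together with strict separation. This follows from
\eqref{reg}. It also implies \eqref{class}, so uniqueness and continuous
dependence hold in the class of \cite{GP}. The smallness of
$|\nu_1-\nu_2|/(\nu_1+\nu_2)$ is not needed.
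\end{remark}

\begin{remark}
The endpoint $\varepsilon=0$, $p=4$ is included. The obstruction described in
\cite[Remark 3.3]{GP} comes from multiplying by the viscosity in $\Vs^{1/2}$. Our
proof never does this.
\end{remark}

\section{Technical tools}\label{sec:tools}

Until the end of Subsection \ref{ss:fix}, and in Section \ref{sec:lin}, we take
$T\le1$. Unless stated otherwise, $C$ may depend on $\Omega$, $p$, the coefficients
and $R$, but not on $T$.

\subsection{Separation from the pure phases}
The next lemma is known (see \cite[Appendix A]{GMT} and \cite[Remark 2.1]{GP}). We
include the argument because we need uniform constants.

\begin{lemma}\label{sep}
Let $\phi\in V^2$ satisfy $|\phi|<1$ almost everywhere and
$w:=-\Delta\phi+F'(\phi)\in V$. Then $|\phi|\le1-2\delta$ and
$\nm\phi_{H^3}\le C$, where $\delta>0$ and $C$ depend only on $\Omega$, $F$ and an
upper bound for $\nm w_V$.
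\end{lemma}

\begin{proof}
The truncation $\beta_n=\max\{-n,\min\{F',n\}\}$ is Lipschitz and nondecreasing.
Multiply the equation by $\beta_n(\phi)^{2j-1}$, with $j\ge1$ an integer, and
integrate. The Laplacian gives a nonnegative term, so H\"older's inequality yields
$\nm{\beta_n(\phi)}_{L^{2j}}\le\nm w_{L^{2j}}$. The case $j=1$ bounds $F'(\phi)$ in
$H$, and hence $\phi$ in $H^2$. Summing the power series and using (F3), we get
\[
\int_\Omega\cosh(6c_0\beta_n(\phi))\,dx\le\int_\Omega\cosh(6c_0w)\,dx\le C .
\]
Consequently
$\nm{\nabla\beta_n(\phi)}_{L^3}\le
c_0\nm{e^{c_0|\beta_n(\phi)|}}_{L^6}\nm{\nabla\phi}_{L^6}\le C$. Since
$W^{1,3}\subset L^\infty$, letting $n\to\infty$ gives $|F'(\phi)|\le C$, and so
$|\phi|\le1-2\delta$. Then $N\phi=w-F'(\phi)$ is bounded in $V$, which bounds
$\phi$ in $H^3$.
\end{proof}

We apply the lemma to $\phi_0$, with $w=\mu_0+\alpha_0\phi_0$. This fixes $\delta$
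and gives
\begin{equation}\label{phi0}
|\phi_0|\le1-2\delta,\qquad \nm{\phi_0}_{H^3}\le C .
\end{equation}

\subsection{The stationary Stokes problem}
Set $a=\nu(\phi_0)$, so that $a\ge\nu_*$ and $\nm a_{W^{1,\infty}}\le C$. Define
$\bB:\Vs\to\Vs'$ by $\langle\bB\bu,\bw\rangle=(aD\bu,D\bw)$. Its realization in
$\Hs$ is positive and self-adjoint, with compact inverse. The following estimate is
a case of \cite[Lemma 4]{Abels}. We prove it by dividing by $a$, as in
\cite[Section 2]{KTT}.

\begin{lemma}\label{ell}
If $\bu\in\Vs$ and $\bB\bu=\ff\in L^q$ with $2\le q\le4$, then
$\nm\bu_{W^{2,q}}\le C\nm\ff_{L^q}$. Moreover, $D(\bB^{s/2})=\Vs^s$ for $|s|\le2$,
and the norms are equivalent with a constant $C$.
\end{lemma}

\begin{proof}
By coercivity and (F1), $-\dv(aD\bu)+\nabla\pi=\ff$ with
$\nm\bu_V+\nm\pi\le C\nm\ff$. Since $\dv\bu=0$,
\[
-\frac12\Delta\bu+\nabla\Big(\frac\pi a\Big)
=\frac{\ff+D\bu\,\nabla a}{a}-\frac{\pi\nabla a}{a^2}.
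\]
The right-hand side is in $L^2$, so (F1) bounds $\bu$ in $H^2$ and $\pi$ in $V$.
The right-hand side is then in $L^q$, and (F1) gives the estimate. In particular
$D(\bB)=D(\bA)$, and the last claim follows from (F2) and duality.
\end{proof}

\subsection{The decoupled linear problems}\label{ss:three}
The three lemmas below are proved in Section \ref{sec:lin}. We denote by $X$ and
$Y$ the spaces defined by the norms
\begin{align*}
\nm\bv_X&=\nm\bv_{L^\infty(\Vs^{3/2})}+\nm\bv_{L^2(W^{2,p})}
+\nm{\dt\bv}_{L^\infty(\Vs^{-1/2})}+\nm{\dt\bv}_{L^2(\Vs^{1/2})}
+\nm{t^{1/4}\dt\bv}_{L^2(\Vs)},\\
\nm\chi_Y&=\nm\chi_{L^\infty(H^3)}+\nm{\dt\chi}_{L^2(V)}+\nm{\dt\chi}_{L^4(H)} .
\end{align*}

\begin{lemma}[Transport equation]\label{tr}
For $\bv\in X$, the problem $\dt\psi+\bv\cdot\nabla\psi=\mathbf0$,
$\psi(0)=\psi_0$, has a unique solution
$\psi\in L^\infty(W^{2,p})\cap W^{1,\infty}(W^{1,p})$. It satisfies
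\[
\nm\psi_{L^\infty(W^{2,p})}\le C\exp\big(C\nm\bv_{L^1(W^{2,p})}\big),\qquad
\nm{\dt\psi}_{L^\infty(W^{1,p})}\le C\nm\bv_X\nm\psi_{L^\infty(W^{2,p})}.
\]
\end{lemma}

\begin{lemma}[Stokes system]\label{st}
Let $\ff\in L^2(L^p)\cap H^1(\Vs')$ with $\ff(0)\in H$. The problem
$\dt\bu+\bB\bu=\ff$, $\bu(0)=\bu_0$, has a unique solution $\bu\in X$, and
\[
\nm\bu_X\le C\big(\nm{\bu_0}_{\Vs^{3/2}}+\nm{\ff(0)}+\nm\ff_{L^2(L^p)}
+\nm{\dt\ff}_{L^2(\Vs')}\big).
\]
The map $\ff\mapsto\bu$ is continuous from the norm of $L^2(\Vs')$ to that of
$L^\infty(\Hs)$.
\end{lemma}

\begin{lemma}[Cahn--Hilliard system]\label{ch}
Let $g\in L^\infty(V)\cap H^1(H)$ and $h\in L^4(V)$. The problem
\[
\dt\phi+N\mu=h,\qquad \mu=N\phi+g,\qquad\phi(0)=\phi_0,
\]
has a unique solution with $\phi\in Y\cap L^\infty(V^3)$ and
$\mu\in L^\infty(V)\cap L^2(V^3)$, and
\[
\nm\phi_Y\le C\big(\nm{\phi_0}_{H^3}+\nm g_{L^\infty(V)}+\nm{\dt g}_{L^2(H)}
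+\nm h_{L^4(V)}\big).
\]
The map $(g,h)\mapsto\phi$ is continuous from the norm of $L^2(H)\times L^2(H)$ to
that of $L^\infty(H)$.
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first define a solution map, then find a fixed point of it, and finally prove
\eqref{stab}.

\subsection{The linearized problem}
For $1\le L\le M$, to be chosen, let
\[
K=\big\{(\bv,\chi)\in X\times Y:\ \bv(0)=\bu_0,\ \chi(0)=\phi_0,\
\nm\bv_X\le M,\ \nm\chi_Y\le L\big\}.
\]
Constants denoted by $C$ do not depend on $L$ or $M$. Those denoted by $C_M$ may
depend on $M$, but not on $T$.

Let $(\bv,\chi)\in K$. We have $\nm{\chi(t)-\phi_0}_V\le Lt^{1/2}$ and
$\nm{\dt\bv}^2\le\nm{\dt\bv}_{\Vs^{-1/2}}\nm{\dt\bv}_{\Vs^{1/2}}$. Hence
\eqref{GN} and H\"older's inequality give
\begin{gather}
\nm{\chi(t)-\phi_0}_{W^{1,4}}\le C_Mt^{3/8},\label{small1}\\
\nm{\dt\bv}_{L^2(H)}+\nm{\dt\chi}_{L^2(H)}\le C_MT^{1/4},\qquad
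\nm{\dt\chi}_{L^2(L^4)}\le C_MT^{1/8}.\label{small2}
\end{gather}
Let $\psi$ be given by Lemma \ref{tr}, and note that
$\nm\bv_{L^1(W^{2,p})}\le MT^{1/2}$. By \eqref{phi0} and \eqref{small1}, if $T$ is
small in terms of $M$, then
\begin{equation}\label{bounds}
|\chi|\le1-\delta,\qquad
\nm\chi_{L^\infty(W^{1,4})}+\nm\psi_{L^\infty(W^{2,p})}\le C,\qquad
\nm{\dt\psi}_{L^\infty(W^{1,p})}\le C_M .
\end{equation}
We assume this from now on. Since $\nu\in C^2$, \eqref{small1} also gives
\begin{equation}\label{visc}
\nm{\nu(\chi(t))-a}_{W^{1,4}}\le C_Mt^{3/8}.
\end{equation}
We define
\begin{gather*}
g=\Psi'(\chi)+\tfrac12\lambda'(\chi)|\nabla\psi|^2,\qquad h=-\bv\cdot\nabla\chi,
\qquad \ff=\dv\Sigma-b(\chi)\bv,\\
\Sigma=(\nu(\chi)-a)D\bv-\bv\otimes\bv-\lambda(\chi)\nabla\psi^T\nabla\psi
-\nabla\chi\otimes\nabla\chi .
\end{gather*}
Finally we set $\mathcal S(\bv,\chi)=(\bu,\phi)$, where $\bu$ and $\phi$ are given
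by Lemmas \ref{st} and \ref{ch}. Their hypotheses are checked below.

\subsection{The fixed point argument}\label{ss:fix}
\textbf{Estimate of $\phi$.} By \eqref{bounds}, $\nabla\psi$ and $\Psi''(\chi)$ are
bounded by $C$. Therefore
\[
|g|+|\nabla g|\le C(1+|\nabla\chi|+|\nabla^2\psi|),\qquad
|\dt g|\le C(|\dt\chi|+|\nabla\dt\psi|).
\]
It follows from \eqref{small2} and \eqref{bounds} that $\nm g_{L^\infty(V)}\le C$
and $\nm{\dt g}_{L^2(H)}\le C_MT^{1/4}$. Also $\nm h_{L^\infty(V)}\le C_M$, because
$\bv$ and $\nabla\chi$ are bounded in $L^\infty(W^{1,4})$. Lemma \ref{ch} yields
\begin{equation}\label{estphi}
\nm\phi_Y\le C_1+C_MT^{1/4},
\end{equation}
with $C_1$ independent of $L$, $M$ and $T$.

\smallskip
\textbf{Estimate of $\bu$.} The last three terms of $\Sigma$ are bounded by $C_M$
in $L^\infty(W^{1,p})$, since $W^{1,p}$ is an algebra containing $W^{1,4}$. The
first term is bounded by $C_MT^{3/8}$ in $L^2(W^{1,p})$, by \eqref{visc}. Thus
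\begin{equation}\label{f1}
\nm\ff_{L^2(L^p)}\le C_MT^{3/8}.
\end{equation}
On each interval $(\tau,T)$ with $\tau>0$ we have $\dt\bv\in L^2(\tau,T;\Vs)$, so
the product rule applies. Since $\bv$, $\nabla\chi$ and $\nabla\psi$ are bounded,
it gives, with \eqref{visc},
\[
|\dt\Sigma|+|\dt(b(\chi)\bv)|\le
C_M\Big(t^{3/8}|\nabla\dt\bv|+|\dt\chi||\nabla\bv|+|\dt\bv|+|\dt\chi|
+|\nabla\dt\psi|\Big)+2|\nabla\chi||\nabla\dt\chi| .
\]
We estimate the right-hand side in $L^2(H)$. The first two terms satisfy
\begin{gather*}
\nm{t^{3/8}\nabla\dt\bv}_{L^2(H)}\le T^{1/8}\nm{t^{1/4}\dt\bv}_{L^2(\Vs)}
\le MT^{1/8},\\
\nm{\,|\dt\chi||\nabla\bv|\,}_{L^2(H)}\le
\nm{\dt\chi}_{L^2(L^4)}\nm{\nabla\bv}_{L^\infty(L^4)}\le C_MT^{1/8}.
\end{gather*}
The next three are at most $C_MT^{1/4}$, by \eqref{small2} and \eqref{bounds}. The
last one is at most $CL^2$. By (F4), $\bv\in C([0,T];\Vs)$ and
$\chi,\psi\in C([0,T];C^1(\overline\Omega))$. Hence $\Sigma$ and $b(\chi)\bv$ are
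continuous in $H$ up to $t=0$, and so they belong to $H^1(H)$. Therefore
$\ff\in H^1(\Vs')$ and
\begin{equation}\label{f2}
\nm{\dt\ff}_{L^2(\Vs')}\le CL^2+C_MT^{1/8}.
\end{equation}
The first term of $\Sigma$ vanishes at $t=0$. The others are bounded there by $C$
in $W^{1,p}$, by (H3) and \eqref{phi0}. Thus $\nm{\ff(0)}\le C$. Lemma \ref{st},
\eqref{f1} and \eqref{f2} now yield
\begin{equation}\label{estu}
\nm\bu_X\le C_2L^2+C_MT^{1/8},
\end{equation}
with $C_2$ independent of $L$, $M$ and $T$.

\smallskip
\textbf{Choice of the constants.} Let $\bu_*$ be the solution in Lemma \ref{st}
with $\ff=\mathbf0$. Enlarging the constants, we may assume that
$C_1\ge\nm{\phi_0}_{H^3}$ and $C_2\ge1+\nm{\bu_*}_X$. Take first $L=C_1+1$, then
$M=C_2L^2+1$, and then $T$ so small that \eqref{bounds} holds and the last terms of
\eqref{estphi} and \eqref{estu} are at most $1$. Then $(\bu_*,\phi_0)\in K$ and
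$\mathcal S(K)\subset K$. The time $T$ depends on the data only through $R$.

\smallskip
\textbf{Compactness and continuity.} The set $K$ is convex. By (F4) and the weak
lower semicontinuity of the norms, it is compact in
$Z=C([0,T];\Vs\times C^1(\overline\Omega))$. Let $(\bv_n,\chi_n)\to(\bv,\chi)$ in
$K$ for the norm of $Z$. By \eqref{bounds} and (F4), the corresponding $\psi_n$ are
relatively compact in $C([0,T];C^1(\overline\Omega))$. Every limit point solves the
transport problem with velocity $\bv$, so $\psi_n\to\psi$ in that space. It follows
that $\Sigma_n$, $b(\chi_n)\bv_n$, $g_n$ and $h_n$ converge in $C([0,T];H)$ to
$\Sigma$, $b(\chi)\bv$, $g$ and $h$. By Lemmas \ref{st} and \ref{ch},
$\mathcal S(\bv_n,\chi_n)\to\mathcal S(\bv,\chi)$ in $L^\infty(\Hs\times H)$. Since
$K$ is compact, the convergence also holds in $Z$.

\smallskip
Schauder's theorem gives a fixed point $(\bu,\phi)\in K$. The two terms containing
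$a$ cancel in $\dt\bu+\bB\bu=\ff$, and (F1) provides a pressure with
$\nabla\pi\in L^2(L^p)$. Hence $(\bu,\phi,\psi)$ solves
\eqref{syst}--\eqref{ibc}. The properties \eqref{reg} follow from the definition of
$K$, from \eqref{bounds} and from Lemma \ref{ch}.

\subsection{Continuous dependence estimate and uniqueness}
We use the same norms and test functions as \cite{GP}. Let
$(\bu_i,\phi_i,\psi_i)$, $i=1,2$, be strong solutions on $[0,T']$, and let
$(\bu,\phi,\psi)$ be their difference. In this subsection $C$ may depend on their
norms in \eqref{class}. In particular $\nabla\phi_i$ and $\nabla\psi_i$ are bounded
by $C$. The function
\[
-\Delta\phi_i+F'(\phi_i)=\mu_i+\alpha_0\phi_i-\tfrac12\lambda'(\phi_i)|\nabla\psi_i|^2
\]
belongs to $L^\infty(V)$. By Lemma \ref{sep}, both $\phi_i$ take values in a
compact subinterval of $(-1,1)$, where $\Psi'$ is Lipschitz. Set
\[
m=1+\nm{\bu_1}_{L^\infty}^2+\nm{\bu_2}_{L^\infty}^2+\nm{\nabla\bu_1}_{L^\infty}
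\in L^1(0,T'),
\]
and
\[
S_i=\bu_i\otimes\bu_i+\lambda(\phi_i)\nabla\psi_i^T\nabla\psi_i
+\nabla\phi_i\otimes\nabla\phi_i,\qquad
g_i=\Psi'(\phi_i)+\tfrac12\lambda'(\phi_i)|\nabla\psi_i|^2 .
\]
Then $\nm{g_1-g_2}\le C\sqrt{\mathcal E}$, and
\[
\nm{S_1-S_2}+\nm{b(\phi_1)\bu_1-b(\phi_2)\bu_2}
\le C\big(\sqrt{m\mathcal E}+\nm{\nabla\phi}\big),\qquad
\nm{(\nu(\phi_1)-\nu(\phi_2))D\bu_2}\le C\nm\phi_{L^\infty}.
\]
Testing the difference of the momentum equations with $\bu$, we obtain
\[
\frac12\frac d{dt}\nm\bu^2+\frac{\nu_*}2\nm{\nabla\bu}^2
\le C\big(\sqrt{m\mathcal E}+\nm{\nabla\phi}+\nm\phi_{L^\infty}\big)\nm{\nabla\bu}.
\]
Next we test $\dt\phi+\bu_1\cdot\nabla\phi+\bu\cdot\nabla\phi_2=\Delta(\mu_1-\mu_2)$
with $\phi$ and use both Neumann conditions:
\[
\frac12\frac d{dt}\nm\phi^2+\nm{\Delta\phi}^2
=(g_1-g_2,\Delta\phi)-(\bu\cdot\nabla\phi_2,\phi)
\le C\sqrt{\mathcal E}\,\nm{\Delta\phi}+C\mathcal E .
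\]
Finally we take the product in $V$ of
$\dt\psi+\bu_1\cdot\nabla\psi=-\bu\cdot\nabla\psi_2$ with $\psi$. Since
$\dv\bu_1=0$ and
$\nm{\bu\cdot\nabla\psi_2}_V\le C\nm\bu_V\nm{\psi_2}_{W^{2,p}}$, this gives
\[
\frac12\frac d{dt}\nm\psi_V^2\le Cm\mathcal E+C\sqrt{\mathcal E}\,\nm{\nabla\bu}.
\]
The embedding $V^2\subset V\cap L^\infty$ is compact, so
$\nm{\nabla\phi}+\nm\phi_{L^\infty}\le\eta\nm{\Delta\phi}+C_\eta\nm\phi$ for every
$\eta>0$. Adding the three inequalities, taking $\eta$ small and using Young's
inequality, we find $\mathcal E'\le Cm\mathcal E$. Gronwall's lemma gives
\eqref{stab}.\qed

\section{Proofs of the lemmas in Subsection \ref{ss:three}}\label{sec:lin}

\subsection{Proof of Lemma \ref{tr}}
This is the usual estimate for transport equations (cf.\ \cite{LS}). Suppose first
that $\psi_0$ and $\bv$ are smooth and that $\bv=\mathbf0$ on $\partial\Omega$,
without requiring $\dv\bv=0$. The method of characteristics gives a smooth
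solution. For $|\gamma|\le2$, the function
$(\dt+\bv\cdot\nabla)\partial^\gamma\psi$ is a sum of terms of the types
$\nabla\bv\nabla\psi$, $\nabla\bv\nabla^2\psi$ and $\nabla^2\bv\nabla\psi$. Since
$W^{2,p}\subset W^{1,\infty}$, these are bounded in $L^p$ by
$C\nm\bv_{W^{2,p}}\nm\psi_{W^{2,p}}$. Testing with
$|\partial^\gamma\psi|^{p-2}\partial^\gamma\psi$ and summing over $\gamma$, we get
\[
\frac d{dt}\nm\psi_{W^{2,p}}^p\le C\nm\bv_{W^{2,p}}\nm\psi_{W^{2,p}}^p,
\]
which gives the first bound. In general, approximate $\psi_0$ in $W^{2,p}$ and
$\bv$ in $L^1(W^{2,p}\cap W^{1,p}_0)$ by such data. A weak$^*$ limit of the
solutions in $L^\infty(W^{2,p})$ solves the problem and obeys the same bound. The
second bound follows from the equation, as $W^{1,p}$ is an algebra. Uniqueness
holds because the $L^2$ norm is conserved.\qed

\subsection{An abstract parabolic estimate}
Let $B\ge0$ be self-adjoint with compact resolvent on a Hilbert space $\cH$. Denote
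its eigenvalues by $\beta_j$ and put $\omega_j=1+\beta_j$. We write $y_j$ for the
coordinates of $y$ in an orthonormal basis of eigenvectors. For $s\in\R$, let
$\cH^s$ be the space with norm $(\sum_j\omega_j^sy_j^2)^{1/2}$.

\begin{lemma}\label{abs}
Let $r\in\R$, $y^0\in\cH^r$ and $f\in L^2(\cH^{r-1})$. The problem $y'+By=f$,
$y(0)=y^0$, has a unique solution in $L^2(\cH^{r+1})\cap H^1(\cH^{r-1})$. With an
absolute constant $C$,
\begin{gather}
\nm y_{L^\infty(\cH^r)}+\nm y_{L^2(\cH^{r+1})}
\le C\big(\nm{y^0}_{\cH^r}+\nm f_{L^2(\cH^{r-1})}\big),\label{a1}\\
\nm{t^{1/4}e^{-tB}y^0}_{L^2(\cH^{r+3/2})}\le C\nm{y^0}_{\cH^r}.\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
The problem is equivalent to the scalar equations $y_j'+\beta_jy_j=f_j$. These
imply $(y_j^2)'+\omega_jy_j^2\le\omega_j^{-1}f_j^2+2y_j^2$. As $T\le1$,
\[
\sup_{[0,T]}y_j^2+\omega_j\int_0^Ty_j^2\,dt
\le C\Big(y_j(0)^2+\omega_j^{-1}\int_0^Tf_j^2\,dt\Big).
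\]
Multiplying by $\omega_j^r$ and summing gives \eqref{a1}. Estimate \eqref{a2}
follows from $\int_0^1t^{1/2}e^{-2\beta_jt}\,dt\le C\omega_j^{-3/2}$.
\end{proof}

\subsection{Proof of Lemma \ref{st}}
Take $\cH=\Hs$ and $B=\bB$. By Lemma \ref{ell}, $\cH^s=\Vs^s$ for $|s|\le2$. Lemma
\ref{abs} with $r=0$ gives the solution $\bu$, its uniqueness and the continuity
statement. Differentiating the scalar equations, we see that
\[
\dt\bu=e^{-t\bB}\bw_0+\bz,\qquad \bw_0=\ff(0)-\bB\bu_0\in\Vs^{-1/2},
\]
where $\dt\bz+\bB\bz=\dt\ff$ and $\bz(0)=\mathbf0$. By \eqref{a1} with $r=0$,
\[
\nm\bz_{L^\infty(\Hs)}+\nm\bz_{L^2(\Vs)}\le C\nm{\dt\ff}_{L^2(\Vs')} .
\]
By \eqref{a1} and \eqref{a2} with $r=-1/2$,
\[
\nm{e^{-t\bB}\bw_0}_{L^\infty(\Vs^{-1/2})}+\nm{e^{-t\bB}\bw_0}_{L^2(\Vs^{1/2})}
+\nm{t^{1/4}e^{-t\bB}\bw_0}_{L^2(\Vs)}
\le C\big(\nm{\ff(0)}+\nm{\bu_0}_{\Vs^{3/2}}\big).
\]
Together these bound the three norms of $\dt\bu$ in $\nm\bu_X$.

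The other two norms come from the identity $\bB\bu=\ff-\dt\bu$. Its right-hand side
is bounded in $L^2(L^p)$, because $\Vs^{1/2}\subset L^4\subset L^p$. Lemma
\ref{ell} then bounds $\bu$ in $L^2(W^{2,p})$. Next, multiplying
$f_j(t)^2=f_j(0)^2+2\int_0^tf_jf_j'\,ds$ by $\omega_j^{-1/2}$ and summing, we
obtain
\[
\nm{\ff(t)}_{\cH^{-1/2}}^2\le\nm{\ff(0)}_{\cH^{-1/2}}^2
+2\nm\ff_{L^2(\cH^0)}\nm{\dt\ff}_{L^2(\cH^{-1})} .
\]
Hence $\bB\bu$ is bounded in $L^\infty(\Vs^{-1/2})$, that is, $\bu$ is bounded in
$L^\infty(\Vs^{3/2})$.\qed

\subsection{Proof of Lemma \ref{ch}}
Take $\cH=H$ and $B=N^2$, so that $\cH^s=V^{2s}$. We solve for $\mu$ first. Since
$g$ is weakly continuous in $V$, we have $\nm{g(0)}_V\le\nm g_{L^\infty(V)}$. Lemma
\ref{abs} with $r=1/2$ gives a solution of
\[
\dt\mu+N^2\mu=Nh+\dt g\in L^2(V^{-1}),\qquad \mu(0)=N\phi_0+g(0)\in V .
\]
It is bounded in $L^\infty(V)\cap L^2(V^3)$ by the right-hand side of the claimed
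estimate, and therefore also in $L^4(V^2)$. Define
\[
\phi(t)=\phi_0+\int_0^t(h-N\mu)\,ds .
\]
Then $\dt\phi=h-N\mu$ is bounded in $L^2(V)\cap L^4(H)$. The functions $N\phi+g$
and $\mu$ have the same initial value and the same time derivative in
$L^2(V^{-1})$, so they coincide. Thus $N\phi=\mu-g$ is bounded in $L^\infty(V)$,
and $\phi$ is bounded in $L^\infty(V^3)$. Finally, every solution satisfies
$\dt\phi+N^2\phi=h-Ng$ in $L^2(V^{-2})$. Uniqueness and the continuity statement
follow from Lemma \ref{abs} with $r=0$.\qed

\end{document}
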